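\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1in,vmargin=.9in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\BA}{\boldsymbol{A}}
\newcommand{\BB}{\boldsymbol{B}}
\newcommand{\BC}{\boldsymbol{C}}
\newcommand{\BD}{\boldsymbol{D}}
\newcommand{\BE}{\boldsymbol{E}}
\newcommand{\BF}{\boldsymbol{F}}
\newcommand{\BG}{\boldsymbol{G}}
\newcommand{\BH}{\boldsymbol{H}}
\newcommand{\BM}{\boldsymbol{M}}
\newcommand{\BN}{\boldsymbol{N}}
\newcommand{\BO}{\boldsymbol{O}}
\newcommand{\BQ}{\boldsymbol{Q}}
\newcommand{\BR}{\boldsymbol{R}}
\newcommand{\BS}{\boldsymbol{S}}
\newcommand{\BU}{\boldsymbol{U}}
\newcommand{\BW}{\boldsymbol{W}}
\newcommand{\BX}{\boldsymbol{X}}
\newcommand{\BY}{\boldsymbol{Y}}
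\newcommand{\BZ}{\boldsymbol{Z}}
\newcommand{\BLambda}{\boldsymbol{\Lambda}}
\newcommand{\BPi}{\boldsymbol{\Pi}}
\newcommand{\I}{\boldsymbol{I}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\lag}{\langle}
\newcommand{\rag}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Od}{O}

\begin{document}

\title{\bf A Short Proof of Near-Optimal Bounds for the Generalized Orthogonal Procrustes Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Why can noisy, rotated copies of a point cloud be aligned optimally in polynomial time, when the least squares problem is NP-hard in the worst case? Ling proved that, up to a near-optimal level of Gaussian noise, the semidefinite relaxation of this problem is tight and the generalized power method with spectral initialization converges linearly to its solution. His proof follows $n$ leave-one-out copies of the algorithm by induction and needs a blockwise perturbation theory for the initial point. We give a short, self-contained proof that uses neither. We take the set of all blocks at which the least squares estimator is too strongly correlated with the noise, remove the noise from this whole set at once, and find that the set must be empty. Tightness and linear convergence then take a few lines each. The constants are explicit, and the dependence on the condition number improves from $\kappa^4$ to $\kappa^2$.
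\end{abstract}

\section{Introduction}

Let $\BA\in\RR^{d\times m}$ be an unknown cloud of $m$ points in $\RR^d$, and consider the observations
\begin{equation}\label{def:model}
\BA_i=\BO_i\BA+\sigma\BW_i,\qquad 1\le i\le n,
\end{equation}
where the $\BO_i$ are unknown orthogonal matrices and all entries of the $\BW_i$ are independent $\mathcal N(0,1)$ variables. The generalized orthogonal Procrustes problem (GOPP) is to estimate the $\BO_i$ and $\BA$ by least squares~\cite{G75}. Bandeira, Khoo, and Singer~\cite{BKS14} observed that its semidefinite programming (SDP) relaxation returns the exact least squares estimator when the noise is moderate, and asked for an explanation. Ling~\cite[Theorem 3.2]{L21} gave one. If $\kappa$ is the condition number of $\BA$ and
\begin{equation}\label{cond:ling}
\sigma\lesssim\frac{\sigma_{\min}(\BA)}{\kappa^4}\cdot\frac{\sqrt n}{\sqrt d\,(\sqrt{nd}+\sqrt m+\sqrt{2\gamma n\log n})},
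\end{equation}
then with probability $1-O(n^{-\gamma+2})$ the relaxation is tight, and the generalized power method (GPM) with spectral initialization converges linearly to the least squares estimator.

The obstacle in proving this is that the estimator depends on the noise. In~\cite{L21}, every iterate of the GPM is shown to be nearly independent of every $\BW_i$, and the estimator inherits this property in the limit. Most of the proof is spent on that task, which suggests the following question:
\begin{center}
{\em Can the estimator be decoupled from the noise directly, without following an algorithm?}
\end{center}
We show that it can, by comparing two global maximizers once. The comparison also settles the behavior of the algorithm, because contraction \emph{toward the estimator} needs blockwise information only about the estimator.

\subsection{Related works}

The method of~\cite{L21} comes from synchronization. For phase synchronization, Bandeira, Boumal, and Singer~\cite{BBS17} used a dual certificate to reduce tightness to an entrywise bound at the global maximizer. Zhong and Boumal~\cite{ZB18} obtained that bound at a near-optimal noise level by running leave-one-out copies of the GPM, and Ling~\cite{L20} extended their analysis to $\Od(d)$. The same scheme is used in the recent work~\cite{PHCH26}. Deterministic analyses of the GPM are available under stronger conditions on the noise, for synchronization~\cite{B16,LYS17,ZWS21} and for the GOPP~\cite{L21a}. Luo~\cite{Luo26} has recently studied the distribution of the GOPP estimator. We know of no earlier proof of Ling's theorem that avoids leave-one-out trajectories.

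The work closest to our main step is that of Zhang~\cite{Z25} on phase synchronization. He bounds the distance between two fixed points, the maximum likelihood estimator and the solution of a relaxation, by the number of coordinates at which the normalization step is ill conditioned~\cite[Theorem 2.3]{Z25}. Our inequality~\eqref{eq:two} treats bad blocks in the same way. To count the bad coordinates, Zhang introduces a Lipschitz surrogate of the power map and applies the leave-one-out technique to it. We instead let the bad set itself determine the second fixed point, and no surrogate is needed.

Our supporting lemmas are versions of known facts, and we prove each of them. Lemma~\ref{lem:polar} is a one-sided form of Li's perturbation bound for the polar factor~\cite{L95}; bounds of this kind are used for the GPM in~\cite{LYS17,ZB18}. Lemma~\ref{lem:flat} corresponds to~\cite[Lemma 12]{ZB18} and~\cite[Lemma 4.5]{L20}. Lemma~\ref{lem:init} is the usual comparison of a least squares fit with the ground truth, as in~\cite{BBS17}. The dual certificate is that of~\cite{BBS17,L21}.

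Our contribution is Proposition~\ref{prop:key}, which combines the removal of the whole bad set with a union bound over all subsets. It makes the following parts of~\cite{L21} unnecessary: the auxiliary trajectories, the induction that keeps the iterates incoherent with the noise, the separate treatment of late iterations, and the blockwise analysis of the singular vectors.

\subsection{Organization of the paper}
Section~\ref{s:prelim} defines the estimator, the relaxation, and the algorithm. Section~\ref{s:main} states the results and Section~\ref{s:proof} proves them. For numerical experiments we refer to~\cite[Section 4]{L21}.

\subsection{Notations}
The operator, Frobenius, and nuclear norms are $\|\cdot\|$, $\|\cdot\|_F$, and $\|\cdot\|_*$, and $\lag\BX,\BY\rag=\Tr(\BX^\top\BY)$. The relation $\BX\succeq0$ includes symmetry. A matrix $\BX$ with $nd$ rows is a stack of $n$ blocks $\BX_i$ of $d$ rows each. For $J\subseteq[n]=\{1,\dots,n\}$, the matrix $\BX_J$ is $\BX$ with the blocks outside $J$ set to zero. The set $\Od(d)^{\otimes n}$ consists of the $nd\times d$ matrices with orthogonal blocks, so its elements satisfy $\BX^\top\BX=n\I_d$.

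\section{Preliminaries}\label{s:prelim}

Stack the $\BA_i$ into $\BD\in\RR^{nd\times m}$ and put $\BC=\BD\BD^\top$. For fixed $\BX\in\Od(d)^{\otimes n}$, the residual $\|\BD-\BX\BB\|_F^2$ is smallest at $\BB=\BX^\top\BD/n$, where it equals $\|\BD\|_F^2-\|\BD^\top\BX\|_F^2/n$. The least squares estimator of the orthogonal matrices, which is also the maximum likelihood estimator, therefore solves
\begin{equation}\label{def:P}
\max_{\BX\in\Od(d)^{\otimes n}}\ \|\BD^\top\BX\|_F^2=\lag\BC,\BX\BX^\top\rag.\tag{P}
\end{equation}
The objective is invariant under $\BX\mapsto\BX\BQ$ for $\BQ\in\Od(d)$, so we measure distances by the pseudometric
\[
d_F(\BX,\BY)=\min_{\BQ\in\Od(d)}\|\BX\BQ-\BY\|_F .
\]
We say that $\BX$ is \emph{aligned} with $\BY$ if $\BQ=\I_d$ attains the minimum.

\subsection{Semidefinite programming relaxation}
Replacing $\BX\BX^\top$ by a matrix $\BG\in\RR^{nd\times nd}$ of arbitrary rank gives
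\begin{equation}\label{def:sdp}
\max\ \lag\BC,\BG\rag\quad\text{subject to}\quad\BG\succeq0,\quad\BG_{ii}=\I_d\ \ (1\le i\le n).\tag{SDP}
\end{equation}

\subsection{Generalized power method}
A \emph{polar factor} $\PP(\BM)$ of $\BM\in\RR^{d\times d}$ is a maximizer of $\lag\BM,\BQ\rag$ over $\BQ\in\Od(d)$, or equivalently an orthogonal matrix nearest to $\BM$ in Frobenius norm. By the singular value decomposition, the maximum is $\|\BM\|_*$, it is attained exactly when $\BM\BQ^\top\succeq0$, and the maximizer is unique if $\BM$ is invertible. Let $\PP_n$ apply $\PP$ to each block, and let the columns of $\BU\in\RR^{nd\times d}$ be the top $d$ left singular vectors of $\BD$. The algorithm is
\begin{equation}\label{def:gpm}
\BS^0=\PP_n(\BU),\qquad\BS^{t+1}=\PP_n(\BC\BS^t).\tag{GPM}
\end{equation}
Ties may be broken arbitrarily.

Global maximizers are fixed points of this iteration. Indeed, if $\BX$ solves~\eqref{def:P} and $\BX'\in\Od(d)^{\otimes n}$, then convexity of the objective gives $0\ge\|\BD^\top\BX'\|_F^2-\|\BD^\top\BX\|_F^2\ge2\lag\BC\BX,\BX'-\BX\rag$. Varying one block at a time shows that
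\begin{equation}\label{eq:fixed}
\BX_i\ \text{ is a polar factor of }\ [\BC\BX]_i=\BD_i\BD^\top\BX,\qquad1\le i\le n.
\end{equation}
This holds for every data matrix $\BD$.

\section{Main results}\label{s:main}

Assume that $\BA$ has rank $d$, fix $\gamma\ge1$, and set
\[
\kappa=\frac{\|\BA\|}{\sigma_{\min}(\BA)},\qquad
\delta=\frac{\sigma}{\sigma_{\min}(\BA)}\cdot\frac{\sqrt d\,(\sqrt{nd}+\sqrt m+\sqrt{2\gamma n\log n})}{\sqrt n}.
\]

\begin{theorem}\label{thm:main}
In the model~\eqref{def:model}, suppose that
\begin{equation}\label{cond:sigma}
\delta\le\frac1{200\kappa^2}.
\end{equation}
Then the following hold with probability at least $1-3n^{-\gamma+1}$. The iterates of~\eqref{def:gpm} converge to a fixed point $\BS^\infty$, and
\[
d_F(\BS^t,\BS^\infty)\le2^{-t}d_F(\BS^0,\BS^\infty),\qquad t\ge0.
\]
The matrix $\BS^\infty$ is the unique maximizer of~\eqref{def:P} up to a global orthogonal transform, and $\BS^\infty(\BS^\infty)^\top$ is the unique maximizer of~\eqref{def:sdp}.
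\end{theorem}

Condition~\eqref{cond:ling} reads $\delta\lesssim\kappa^{-4}$, so Theorem~\ref{thm:main} contains~\cite[Theorem 3.2]{L21}. The proof gives the same rate from every $\BS^0\in\Od(d)^{\otimes n}$ with $d_F(\BS^0,\BS^\infty)\le\sqrt n/(16\kappa^2)$, however $\BS^0$ depends on the noise. In particular, up to a global orthogonal transform, $\BS^\infty$ is the only fixed point in this ball.

The estimation bounds of~\cite[Theorem 3.3]{L21} follow as well.

\begin{theorem}\label{thm:error}
Under~\eqref{cond:sigma}, on the event of Theorem~\ref{thm:main},
\[
\min_{\BQ\in\Od(d)}\max_{1\le i\le n}\|\BS_i^\infty-\BO_i\BQ\|_F\le12\kappa\delta,\qquad
\min_{\BQ\in\Od(d)}\Big\|\frac1n(\BS^\infty)^\top\BD-\BQ\BA\Big\|_F\le5\delta\|\BA\|.
\]
\end{theorem}

The blockwise bound on the spectral estimator in~\cite[Theorem 3.1]{L21} is not needed here, and we do not reprove it. We also leave open the question, raised in~\cite{L21}, of whether the factor $\sqrt d$ and the condition number can be removed from the noise condition.

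\section{Proofs}\label{s:proof}

Multiplying the $i$th block of the data and of every candidate solution by $\BO_i^\top$ preserves the law of the noise, both programs, and the algorithm. After this change and a rescaling, we may assume that $\BO_i=\I_d$, $\sigma_{\min}(\BA)=1$, and $\|\BA\|=\kappa$. Thus
\[
\BD=\BZ\BA+\BN,\qquad\BZ^\top=[\I_d,\dots,\I_d],\qquad\BN=\sigma\BW,
\]
where $\BW$ is the stack of the $\BW_i$. Condition~\eqref{cond:sigma} is in force throughout.

\subsection{An overview of the analysis: leaving out a set of blocks}

Let $\BS$ solve~\eqref{def:P}. Everything will follow once $\BN_i\BD^\top\BS$ is small for every $i$. Suppose that it is large on a set of $k$ blocks, and remove the noise from those blocks. The maximizer then moves by only $O(\sqrt{kd})$, since the other blocks are stable and $k$ orthogonal blocks cannot move farther than that. For a fixed set, the new maximizer is independent of the removed noise, so the two are weakly correlated. This contradicts the choice of the set. The set is in fact random, but a Gaussian tail for $k$ blocks is small enough to pay for all $\binom nk$ choices.

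For $J\subseteq[n]$, define
\[
\BD^{(J)}=\BD-\BN_J=\BZ\BA+\BN_{[n]\setminus J},
\]
and let $\BS^{(J)}$ be the lexicographically smallest solution of~\eqref{def:P} with $\BD^{(J)}$ in place of $\BD$. It is a measurable function of the noise outside $J$.

We quote two standard facts about a $p\times q$ matrix $\BG$ with independent $\mathcal N(0,1)$ entries. First, $\E\|\BG\|\le\sqrt p+\sqrt q$~\cite[Theorem 7.3.1]{V18}. Second, if $f$ is $L$-Lipschitz in the Frobenius norm, then $\mathbb P(f(\BG)>\E f(\BG)+Lt)\le e^{-t^2/2}$ for $t\ge0$~\cite[Theorem 5.6]{BLM13}.

\begin{lemma}\label{lem:gauss}
With probability at least $1-3n^{-\gamma+1}$, for all $J\subseteq[n]$ simultaneously,
\begin{gather}
\|\BN_J\|\le\|\BN\|\le\delta\sqrt{n/d},\qquad\|\BD^{(J)}\|\le2\kappa\sqrt n,\label{eq:norm}\\
\|\BN_J(\BD^{(J)})^\top\BS^{(J)}\|_F\le2\kappa\delta n\sqrt{|J|}.\label{eq:indep}
\end{gather}
\end{lemma}

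\begin{proof}
By the two facts with $t=\sqrt{2\gamma n\log n}$, the bound on $\|\BN\|$ fails with probability at most $n^{-\gamma n}$. It implies the rest of~\eqref{eq:norm}, since $\|\BZ\BA\|=\kappa\sqrt n$.

Fix $J$ with $|J|=k\ge1$, and condition on the noise outside $J$. This determines the $m\times d$ matrix $\BB=(\BD^{(J)})^\top\BS^{(J)}$. The function $\|\BW_J\BB\|_F$ is $\|\BB\|$-Lipschitz in the remaining noise, and its mean is at most $\sqrt{kd}\,\|\BB\|_F\le d\sqrt k\,\|\BB\|$. Hence, except with probability $n^{-\gamma k}$,
\[
\|\BN_J\BB\|_F\le\sigma\big(d+\sqrt{2\gamma\log n}\big)\sqrt k\,\|\BB\|\le\delta\sqrt k\,\|\BB\|.
\]
Under~\eqref{eq:norm} we have $\|\BB\|\le2\kappa n$, which gives~\eqref{eq:indep}. The total failure probability is at most
\[
n^{-\gamma n}+\sum_{k=1}^n\binom nkn^{-\gamma k}\le n^{-\gamma+1}\Big(1+\sum_{k\ge1}\frac1{k!}\Big)\le3n^{-\gamma+1}.\qedhere
\]
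\end{proof}

The rest of the argument is deterministic and takes place on this event. The next lemma is proved in Section~\ref{ss:init}, using only~\eqref{eq:norm}.

\begin{lemma}[{\bf Initialization}]\label{lem:init}
We have $d_F(\BS^{(J)},\BZ)\le4\delta\sqrt n$ for every $J\subseteq[n]$, and $d_F(\BS^0,\BZ)\le8\delta\sqrt n$.
\end{lemma}

From now on, $\BS$ denotes $\BS^{(\emptyset)}$ multiplied on the right by an orthogonal matrix so that it is aligned with $\BZ$. It solves~\eqref{def:P}, and $\|\BS-\BZ\|_F\le4\delta\sqrt n$. Consequently
\begin{equation}\label{eq:R}
\BD=\BS\BA+\BR,\qquad\BR:=(\BZ-\BS)\BA+\BN,\qquad\|\BR\|\le5\kappa\delta\sqrt n\le\frac{\sqrt n}{40\kappa}.
\end{equation}
By~\eqref{eq:fixed}, $\BLambda_i:=[\BC\BS]_i\BS_i^\top\succeq0$, and $[\BC\BS]_i=\BLambda_i\BS_i$. Call the index $i$ \emph{good} if
\[
\|\BN_i\BD^\top\BS\|_F\le3\kappa\delta n,
\]
and \emph{bad} otherwise. Since $[\BC\BS]_i=n\BA\BA^\top+\BA\BR^\top\BS+\BN_i\BD^\top\BS$, every good $i$ satisfies
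\begin{equation}\label{eq:good}
\lambda_{\min}(\BLambda_i)=\sigma_{\min}([\BC\BS]_i)\ge n-\frac n{40}-3\kappa\delta n\ge\frac n2.
\end{equation}

\subsection{Contraction toward the maximizer}

The GPM alternates a projection with a multiplication, and we need one estimate for each. In the first, the matrix $\BM$ is arbitrary and may be singular. This is why the iterates will need no blockwise control.

\begin{lemma}\label{lem:polar}
If $i$ is good, then every polar factor of every $\BM\in\RR^{d\times d}$ satisfies
\[
\|\PP(\BM)-\BS_i\|_F\le\frac4n\,\|\BM-[\BC\BS]_i\|_F.
\]
\end{lemma}

\begin{proof}
Let $\BE=\PP(\BM)-\BS_i$. Then $\lag\BM,\BE\rag\ge0$ by the definition of $\PP$. Orthogonality of $\BS_i$ and $\BS_i+\BE$ gives $\BE\BS_i^\top+\BS_i\BE^\top=-\BE\BE^\top$. By~\eqref{eq:good} and the symmetry of $\BLambda_i$,
\[
\frac n4\|\BE\|_F^2\le\frac12\lag\BLambda_i,\BE\BE^\top\rag=-\lag\BLambda_i\BS_i,\BE\rag\le\lag\BM-[\BC\BS]_i,\BE\rag.
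\]
The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{lemma}\label{lem:flat}
If $\BX\in\Od(d)^{\otimes n}$ is aligned with $\BS$ and $\|\BX-\BS\|_F\le r:=\sqrt n/(16\kappa^2)$, then
\[
\|\BD^\top(\BX-\BS)\|_F\le\frac{\sqrt n}{16\kappa}\,\|\BX-\BS\|_F.
\]
\end{lemma}

\begin{proof}
Let $\BE=\BX-\BS$. Alignment means that $\I_d$ is a polar factor of $\BX^\top\BS$, so $\BS^\top\BE$ is symmetric. Expanding $\BX^\top\BX=\BS^\top\BS$ then gives $\BS^\top\BE=-\frac12\BE^\top\BE$. By~\eqref{eq:R},
\[
\|\BD^\top\BE\|_F\le\frac\kappa2\|\BE\|_F^2+\|\BR\|\|\BE\|_F\le\Big(\frac1{32}+\frac1{40}\Big)\frac{\sqrt n}\kappa\|\BE\|_F\le\frac{\sqrt n}{16\kappa}\|\BE\|_F.\qedhere
\]
\end{proof}

\subsection{Convergence analysis via leaving out the bad set}

\begin{proposition}\label{prop:key}
Every index is good.
\end{proposition}

\begin{proof}
Let $J$ be the set of bad indices, and suppose that $k=|J|\ge1$. Choose $\BQ\in\Od(d)$ so that $\BX=\BS^{(J)}\BQ$ is aligned with $\BS$. By Lemma~\ref{lem:init}, $\|\BX-\BS\|_F\le8\delta\sqrt n\le r$. Put
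\[
\BF=(\BD^{(J)})^\top\BX-\BD^\top\BS=\BD^\top(\BX-\BS)-\BN^\top\BX_J.
\]
Lemma~\ref{lem:flat}, the bound~\eqref{eq:norm}, and $\|\BX_J\|_F=\sqrt{kd}$ give
\begin{equation}\label{eq:one}
\|\BF\|_F\le\frac{\sqrt n}{16\kappa}\|\BX-\BS\|_F+\delta\sqrt{nk}.
\end{equation}

For $i\notin J$, the $i$th block of $\BD^{(J)}$ is $\BD_i$. So by~\eqref{eq:fixed}, applied to $\BD^{(J)}$, the block $\BX_i$ is a polar factor of $\BD_i(\BD^{(J)})^\top\BX=[\BC\BS]_i+\BD_i\BF$. Since $i$ is good, Lemma~\ref{lem:polar} gives $\|\BX_i-\BS_i\|_F\le\frac4n\|\BD_i\BF\|_F$. For $i\in J$ we use the trivial bound $\|\BX_i-\BS_i\|_F\le2\sqrt d$. Summing squares,
\begin{equation}\label{eq:two}
\|\BX-\BS\|_F\le\frac4n\|\BD\BF\|_F+2\sqrt{kd}\le\frac{8\kappa}{\sqrt n}\|\BF\|_F+2\sqrt{kd}.
\end{equation}
Substituting~\eqref{eq:two} into~\eqref{eq:one} yields $\|\BF\|_F\le\frac12\|\BF\|_F+(\frac18+\delta)\sqrt{nkd}$, so $\|\BF\|_F\le\sqrt{nkd}$.

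Every index in $J$ is bad, and~\eqref{eq:indep} holds for all subsets, including this one. Therefore
\[
3\kappa\delta n\sqrt k<\|\BN_J\BD^\top\BS\|_F\le\|\BN_J(\BD^{(J)})^\top\BX\|_F+\|\BN\|\|\BF\|_F\le2\kappa\delta n\sqrt k+\delta n\sqrt k.
\]
This is impossible because $\kappa\ge1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
{\bf Step 1: Tightness and uniqueness.}
Let $\BLambda$ be the block-diagonal matrix with blocks $\BLambda_i$. Then $(\BLambda-\BC)\BS=0$, and $\BLambda\succeq\frac n2\I_{nd}$ by Proposition~\ref{prop:key} and~\eqref{eq:good}. If $\bu$ is a unit vector with $\BS^\top\bu=0$, then~\eqref{eq:R} gives $\BD^\top\bu=\BR^\top\bu$, and so
\[
\bu^\top(\BLambda-\BC)\bu\ge\frac n2-\|\BR\|^2>0.
\]
Thus $\BLambda-\BC\succeq0$, and its kernel is the range of $\BS$. Every feasible $\BG$ for~\eqref{def:sdp} satisfies $\lag\BLambda,\BG\rag=\lag\BLambda,\BS\BS^\top\rag=\lag\BC,\BS\BS^\top\rag$, whence
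\[
\lag\BC,\BS\BS^\top\rag-\lag\BC,\BG\rag=\lag\BLambda-\BC,\BG\rag\ge0.
\]
Equality forces $\BG=\BS\BH\BS^\top$ for some $\BH$, and then $\BG_{11}=\I_d$ forces $\BH=\I_d$. So $\BS\BS^\top$ is the unique maximizer of~\eqref{def:sdp}. Any maximizer $\BX$ of~\eqref{def:P} must then satisfy $\BX\BX^\top=\BS\BS^\top$, that is, $\BX=\BS\BQ$ with $\BQ\in\Od(d)$.

\smallskip
\noindent{\bf Step 2: Linear convergence.}
Lemma~\ref{lem:init} gives $d_F(\BS^0,\BS)\le12\delta\sqrt n\le r$. Suppose that $d_F(\BS^t,\BS)\le r$, and choose $\BQ\in\Od(d)$ so that $\BX=\BS^t\BQ$ is aligned with $\BS$. The blocks of $\BS^{t+1}\BQ$ are polar factors of the blocks of $\BC\BX$. Since all indices are good, Lemmas~\ref{lem:polar} and~\ref{lem:flat} give
\[
\|\BS^{t+1}\BQ-\BS\|_F\le\frac4n\|\BD\|\,\|\BD^\top(\BX-\BS)\|_F\le\frac4n\cdot2\kappa\sqrt n\cdot\frac{\sqrt n}{16\kappa}\,\|\BX-\BS\|_F=\frac12d_F(\BS^t,\BS).
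\]
Hence $d_F(\BS^t,\BS)\le2^{-t}d_F(\BS^0,\BS)$ for all $t$. The same display shows that $\|\BS^{t+1}-\BS^t\|_F\le\frac32d_F(\BS^t,\BS)$, which is summable. So the matrices $\BS^t$ converge, and their limit $\BS^\infty$ satisfies $d_F(\BS^\infty,\BS)=0$. It is a fixed point because $[\BC\BS^\infty]_i=\BLambda_i\BS_i^\infty$ with $\BLambda_i\succ0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:error}]
Both quantities are unchanged if $\BS^\infty$ is replaced by $\BS$. The matrix $\BQ=\PP(\BA\BD^\top\BS)$ does not depend on $i$, and Lemma~\ref{lem:polar} and Proposition~\ref{prop:key} give $\|\BQ-\BS_i\|_F\le\frac4n\|\BN_i\BD^\top\BS\|_F\le12\kappa\delta$. For the point cloud,~\eqref{eq:R} and~\eqref{eq:norm} give
\[
\Big\|\frac1n\BS^\top\BD-\BA\Big\|_F=\frac1n\|\BS^\top\BR\|_F\le\frac\kappa{\sqrt n}\|\BZ-\BS\|_F+\sqrt{\frac dn}\,\|\BN\|\le5\kappa\delta.\qedhere
\]
\end{proof}

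\subsection{Initialization}\label{ss:init}

\begin{proof}[\bf Proof of Lemma~\ref{lem:init}]
We claim that, for an arbitrary noise matrix $\BN$ and $\BY\in\RR^{nd\times d}$,
\begin{equation}\label{eq:claim}
\BY^\top\BY=n\I_d\quad\text{and}\quad\|\BD^\top\BY\|_F\ge\|\BD^\top\BZ\|_F\quad\Longrightarrow\quad d_F(\BY,\BZ)\le4\sqrt d\,\|\BN\|.
\end{equation}
Let $\BPi=\BY\BY^\top/n$ and $\BM=\BPi\BD-\BZ\BA$. The hypothesis says that the range of $\BY$ fits $\BD$ at least as well as the range of $\BZ$ does, so
\[
\|\BN-\BM\|_F=\|\BD-\BPi\BD\|_F\le\|\BD-\BZ\BZ^\top\BD/n\|_F\le\|\BD-\BZ\BA\|_F=\|\BN\|_F.
\]
As $\BM$ has rank at most $2d$, this gives $\|\BM\|_F^2\le2\lag\BN,\BM\rag\le2\sqrt{2d}\,\|\BN\|\|\BM\|_F$. Let $s_1,\dots,s_d\in[0,1]$ be the singular values of $\BY^\top\BZ/n$. Using $\BA\BA^\top\succeq\I_d$ and $(\I-\BPi)\BZ\BA=-(\I-\BPi)\BM$, we obtain
\[
d_F^2(\BY,\BZ)=2n\sum_{j=1}^d(1-s_j)\le2n\sum_{j=1}^d(1-s_j^2)=2\|(\I-\BPi)\BZ\|_F^2\le2\|\BM\|_F^2\le16d\|\BN\|^2,
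\]
which proves~\eqref{eq:claim}.

Applying~\eqref{eq:claim} to the data $\BD^{(J)}$ and $\BY=\BS^{(J)}$, and using~\eqref{eq:norm}, gives the first assertion. The claim also applies to $\BD$ and $\BY=\sqrt n\,\BU$, which maximizes $\|\BD^\top\BY\|_F$ subject to $\BY^\top\BY=n\I_d$. Since $\BS^0$ is a point of $\Od(d)^{\otimes n}$ nearest to this $\BY$, every $\BQ\in\Od(d)$ satisfies
\[
\|\BS^0-\BZ\BQ\|_F\le\|\BS^0-\BY\|_F+\|\BY-\BZ\BQ\|_F\le2\|\BY-\BZ\BQ\|_F.
\]
Minimizing over $\BQ$ gives $d_F(\BS^0,\BZ)\le8\delta\sqrt n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBS17}
A.~S. Bandeira, N.~Boumal, and A.~Singer.
Tightness of the maximum likelihood semidefinite relaxation for angular synchronization.
{\em Mathematical Programming}, 163:145--167, 2017.

\bibitem{BKS14}
A.~S. Bandeira, Y.~Khoo, and A.~Singer.
Open problem: Tightness of maximum likelihood semidefinite relaxations.
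In {\em Conference on Learning Theory}, 2014. arXiv:1404.2655.

\bibitem{BLM13}
S.~Boucheron, G.~Lugosi, and P.~Massart.
{\em Concentration Inequalities: A Nonasymptotic Theory of Independence}.
Oxford University Press, 2013.

\bibitem{B16}
N.~Boumal.
Nonconvex phase synchronization.
{\em SIAM Journal on Optimization}, 26(4):2355--2377, 2016.

\bibitem{G75}
J.~C. Gower.
Generalized Procrustes analysis.
{\em Psychometrika}, 40(1):33--51, 1975.

\bibitem{L95}
R.-C. Li.
New perturbation bounds for the unitary polar factor.
{\em SIAM Journal on Matrix Analysis and Applications}, 16(1):327--332, 1995.

\bibitem{L20}
S.~Ling.
Improved performance guarantees for orthogonal group synchronization via generalized power method.
arXiv:2012.00470, 2020.

\bibitem{L21a}
S.~Ling.
Generalized orthogonal Procrustes problem under arbitrary adversaries.
arXiv:2106.15493, 2021.

\bibitem{L21}
S.~Ling.
Near-optimal bounds for generalized orthogonal Procrustes problem via generalized power method.
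arXiv:2112.13725, 2021.

\bibitem{LYS17}
H.~Liu, M.-C. Yue, and A.~M.-C. So.
On the estimation performance and convergence rate of the generalized power method for phase synchronization.
{\em SIAM Journal on Optimization}, 27(4):2426--2446, 2017.

\bibitem{Luo26}
S.~Luo.
Uncertainty quantification of least squares estimator for generalized orthogonal Procrustes problems.
arXiv:2612.00054, 2026.

\bibitem{PHCH26}
H.~Peng, D.~Han, X.~Chen, and M.~Huang.
NS-RGS: Newton-Schulz based Riemannian gradient method for orthogonal group synchronization.
arXiv:2604.07372, 2026.

\bibitem{V18}
R.~Vershynin.
{\em High-Dimensional Probability}.
Cambridge University Press, 2018.

\bibitem{Z25}
A.~Y. Zhang.
Tightness of SDP and Burer-Monteiro factorization for phase synchronization in high-noise regime.
arXiv:2510.01522, 2025.

\bibitem{ZB18}
Y.~Zhong and N.~Boumal.
Near-optimal bounds for phase synchronization.
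{\em SIAM Journal on Optimization}, 28(2):989--1016, 2018.

\bibitem{ZWS21}
L.~Zhu, J.~Wang, and A.~M.-C. So.
Orthogonal group synchronization with incomplete measurements: Error bounds and linear convergence of the generalized power method.
arXiv:2112.06556, 2021.

\end{thebibliography}

\end{document}
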